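\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vis}{vis}

\title{Sometimes $2k-1$ Rational Guards are Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The art gallery problem asks for a smallest set of points, called guards, that together see a given polygon with rational vertices. Meijer and Miltzow found a polygon that has two guards but needs three if the guards must be rational. We show that for every $k\ge2$ there is a simple polygon that has $k$ guards but needs $2k-1$ rational guards. We also show that $2k-1$ rational guards always suffice, even if the polygon has holes. Thus the worst-case ratio between the rational and the real optimum has supremum exactly $2$.

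We further determine which numbers two guards can require. They can always be placed in a common quadratic field, and every real quadratic field is needed for some monotone polygon. Three guards can require any real cubic field.
\end{abstract}

\section{Introduction}

Let $P$ be a closed polygon with rational vertices. Two points \emph{see} each other if the segment between them lies in $P$. A \emph{guard set} is a set of points of $P$ that together see all of $P$, and the art gallery problem asks for a smallest one. A point is \emph{rational} if both its coordinates are rational, and \emph{irrational} otherwise.

A simple polygon with $n$ vertices can be guarded from $\lfloor n/3\rfloor$ of its vertices~\cite{Chvatal,Fisk}. Optimal guard sets are more delicate. A single guard can always be chosen rational~\cite{LP}, but Abrahamsen, Adamaszek, and Miltzow~\cite{AAM} found a polygon with three guards that needs four rational ones. Meijer and Miltzow~\cite{MM} then found a simple monotone polygon whose only optimal guard set consists of two irrational points, with coordinates in $\Q(\sqrt2)$. So insisting on rational guards can cost a factor of $3/2$.

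We determine the exact cost for every number of guards. The case $k=d=2$ of our first theorem recovers the result of Meijer and Miltzow.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, and let $d$ be a positive integer that is not a square. There is a simple polygon with rational vertices, guarded by $k$ irrational points $g_1,\dots,g_k$ with coordinates in $\Q(\sqrt d)$, such that every guard set $G$ with $|G|\le 2k-2$ contains at least $2k-|G|$ of these points.

In particular, $\{g_1,\dots,g_k\}$ is the only optimal guard set, and every rational guard set has at least $2k-1$ points. For $k=2$, the polygon can be chosen monotone.
\end{theorem}

\begin{theorem}\label{thm:upper}
If a polygon with rational vertices, possibly with holes, can be guarded by $k$ points, then it can be guarded by at most $2k-1$ rational points.
\end{theorem}

For two guards, the fields in Theorem~\ref{thm:lower} are the only ones ever needed. This changes with the third guard.

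\begin{theorem}\label{thm:quadratic}
If a polygon with rational vertices, possibly with holes, can be guarded by two points, then it can be guarded by at most two points whose coordinates all lie in one field of degree at most $2$ over $\Q$.
\end{theorem}

\begin{theorem}\label{thm:cubic}
For every cubic number field $K\subset\R$, there is a simple polygon with rational vertices and a unique optimal guard set, which consists of three points. The coordinates of each of these points generate $K$.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sub:discussion} comments on the results, and Section~\ref{sub:art} on earlier work. Section~\ref{sec:prep} develops the pockets from which our polygons are built, and Section~\ref{sec:polygon} assembles them to prove Theorem~\ref{thm:lower}. Section~\ref{sec:rational} proves Theorem~\ref{thm:upper}. Section~\ref{sec:degree} proves Theorems~\ref{thm:quadratic} and~\ref{thm:cubic}.

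\subsection{Discussion}\label{sub:discussion}

\paragraph{Grid Approximation.}
No algorithm that outputs rational guards, on a grid or otherwise, can guarantee an approximation ratio below $2$. The previous lower bounds were $4/3$~\cite{AAM} and $3/2$~\cite{MM}, and Elbassioni~\cite{Elb} recently noted that it was unclear whether the latter could be improved substantially. In the other direction, Bonnet and Miltzow~\cite{BM} showed that a fine grid loses at most a factor of $9$, under a general position assumption. Theorem~\ref{thm:upper} has the optimal factor and needs no assumption. Unlike their result, it does not bound the denominators.

\paragraph{Number of Irrational Guards.}
Let $2\le j\le k$. By Lemma~\ref{lem:split}, a polygon with $k$ guards has a guard set of size at most $2k-j$ with at most $j$ irrational points. In the polygon of Theorem~\ref{thm:lower}, every guard set of that size has at least $j$ irrational points. So the entire trade-off is tight.

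\paragraph{Coordinates.}
After a suitable rational linear map, all vertices of our polygons have integer coordinates, and both coordinates of every optimal guard are irrational. We choose the vertices by a limit argument and do not list them numerically.

\subsection{Art Gallery Problem}\label{sub:art}

\paragraph{Irrational Guards.}
The art gallery problem is $\exists\R$-complete, and algebraic numbers of arbitrarily high degree occur when the number of guards is unbounded~\cite{AAM2}. Stade~\cite{Stade} showed that guarding the boundary from the boundary is in NP and always has solutions with coordinates of the form $p+q\sqrt r$. He also gave an instance of that variant with three irrational guards. Belleville~\cite{Bel} gave an $O(n^4)$ algorithm for guarding a simple polygon with two guards. For simple polygons, our Lemma~\ref{lem:slide} may well be implicit in his analysis.

\paragraph{Earlier Techniques.}
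We take two ideas from~\cite{AAM}: forcing a guard onto a segment with two triangular pockets, and choosing the guards first and deriving the walls from them. The use of three inequalities with alternating directions to fix a pair of guards is from~\cite{MM}. Replacing a guard by nearby rational points is done in~\cite{BM}, and for one particular polygon in~\cite{AAM}.

Our main new tool is a pocket that ties two guards together and is visible only from an arbitrarily thin strip. It lets us tie every pair among $k$ guards, while an additional guard can free only one of them.

\section{Preparation}\label{sec:prep}

\subsection{Basic Definitions}

A \emph{polygon} is a compact connected region bounded by finitely many disjoint simple closed polygonal curves. All vertices are rational. The polygon is \emph{simple} if there is one curve, and \emph{monotone} if all lines of some fixed direction meet it in connected sets. We write $\vis(g)$ for the set of points seen by $g$. Since $P$ is closed, a limit of pairs that see each other is again such a pair.

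A line is \emph{rational} if it contains two rational points. An irrational point lies on at most one rational line. An \emph{extension} is a line through two vertices of $P$.

Our polygons consist of a convex \emph{core} $C$ and pairwise disjoint \emph{pockets}, all within distance $1$ of $C$. A pocket is a simple polygon that meets $C$ in exactly one of its own edges, the \emph{mouth}. The mouth lies in the interior of an edge of $C$. The union of the core and the pockets is a simple polygon.

\subsection{Spikes and Guard Segments}

The \emph{tip} of a triangular pocket is the vertex opposite its mouth. Its \emph{cone} is spanned by the mouth from the tip. The tip is visible only from the cone, and each point of $C$ in the cone sees the whole pocket.

\paragraph{Spikes.}
Let $g$ be an interior point of $C$ and $\delta>0$. Take $m$ distinct lines through $g$, each crossing an edge of $C$ at an unused point. Near each such point, attach a small triangular pocket whose cone contains $g$. We call these pockets \emph{spikes} for $g$. We make the cones so narrow that, within distance $1$ of $C$, any two overlap only within distance $\delta$ of $g$. In a guard set with fewer than $m$ points, some guard sees two tips and hence is within distance $\delta$ of $g$.

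\paragraph{Guard Segments.}
Let $\ell$ be a rational line through the interior of $C$ that meets no corner and no mouth. At each end of the chord $\ell\cap C$, attach a small triangular pocket with its tip and one side on $\ell$. Put the two pockets on opposite sides of $\ell$. Every point of the chord sees both pockets, and a point that sees both tips lies on $\ell$. If the cones are narrow, they meet no third mouth, so the tips are visible only from a prescribed neighborhood of the chord. We then call the chord a \emph{guard segment}.

\subsection{Guarding Thin Pockets}\label{sub:thin}

Let $g,h$ be distinct interior points of $C$, and let $L$ be the line through them. Suppose that the ray from $g$ through $h$ leaves $C$ at an interior point $e$ of an edge. In this subsection we use scaled Cartesian coordinates $(x,y)$ with $g=(0,0)$, $h=(1,0)$, and $e=(x_0,0)$. Rationality always refers to the original coordinates.

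A \emph{frame} $(r,s,W)$ consists of two rational points and a rational line such that the lines $gr$, $hs$, and $W$ meet in a point $w\notin L$. Its \emph{sign} is the sign of $y(w)$. Let $x_0<\rho,\sigma<\omega$. We say that $(\rho,\sigma,\omega)$ is \emph{realized with sign $\tau\in\{\pm1\}$} if there is a sequence of frames of sign $\tau$ in which $r\to(\rho,0)$, $s\to(\sigma,0)$, and $W$ tends to a line that crosses $L$ at $(\omega,0)$. The \emph{slope} of the triple is
\[
\mu=\frac{(\omega-\rho)(\sigma-1)}{(\omega-\sigma)\,\rho}>0.
\]
We always take $(\omega,0)$ at distance less than $1$ from $C$.

\begin{lemma}\label{lem:frames}
Suppose $g$ and $h$ are irrational points with coordinates in $\Q(\sqrt d)$, and $L$ is not rational. Then every triple with $\rho\ne\sigma$ is realized with both signs.
\end{lemma}

\begin{proof}
Write $p'$ for the conjugate of $p$ under $\sqrt d\mapsto-\sqrt d$. If $p=a+\sqrt d\,b$ with $a,b\in\Q^2$ and $b\neq0$, then $pp'$ is the rational line $a+\R b$. Hence $g',h'\notin L$.

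For small $\eps>0$, let $w_\eps=(\omega,\tau\eps)$. Consider the points of the segments $gw_\eps$ and $hw_\eps$ with abscissae $\rho$ and $\sigma$, respectively. Choose rational points $r,s$ within $\eps^2$ of them, so close that the lines $gr$ and $hs$ meet in a point $w$ within $\eps^2$ of $w_\eps$. The coordinates of $w$ lie in $\Q(\sqrt d)$, and $w'$ lies on $g'r$ and $h's$.

As $\eps\to0$, the lines $g'r$ and $h's$ tend to lines that cross $L$ at the distinct points $(\rho,0)$ and $(\sigma,0)$. So $w'$ converges in the projective plane to a point off $L$. Therefore $w'\ne w$ for small $\eps$, and the rational line $W=ww'$ tends to a line that crosses $L$ at $(\omega,0)$.
\end{proof}

We now turn frames into pockets. For points $\tilde g,\tilde h$ near $g,h$, write $y_1=y(\tilde g)$ and $y_2=y(\tilde h)$.

\begin{lemma}\label{lem:pocket}
Suppose $(\rho,\sigma,\omega)$ has slope $\mu$ and is realized with sign $\tau$. For every $\eta>0$, there is a hexagonal pocket with a distinguished edge, its \emph{wall}, such that the following hold, whichever other pockets are attached.
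\begin{enumerate}
\item[(a)] The pocket misses $L$ and lies within distance $\eta$ of the segment from $e$ to $(\omega,0)$.
\item[(b)] The points $g$ and $h$ together see the pocket.
\item[(c)] Every point that sees a point of the wall is within distance $\eta$ of $L$.
\item[(d)] There is a smooth function $F$ near $(g,h)$, with $F(g,h)=0$, such that $F(\tilde g,\tilde h)\ge0$ whenever $\tilde g$ and $\tilde h$ together see the wall. Its derivative at $(g,h)$ is within $\eta$ of the linear form $\tau(y_2-\mu y_1)$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (-.6,-.5) rectangle (4.5,3.2);
\fill[blue!12] (4.5,1.7)--(6,2)--(9,3.4)--(9,2.7)--(7,2)--(4.5,.55)--cycle;
\draw[thick] (4.5,3.2)--(4.5,1.7)--(6,2)--(9,3.4)--(9,2.7)--(7,2)--(4.5,.55)--(4.5,-.5);
\draw[dashed] (0,0)--(9,3)--(3,0);
\draw[dotted] (-.6,0)--(9.5,0) node[right]{$L$};
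\foreach \a/\b/\n/\w in {0/0/g/below,3/0/h/below,9/3/w/right,6/2/r/above,7/2/s/below,9/3.4/q/above,9/2.7/p/below,4.5/0/e/below right}
{\fill (\a,\b) circle (1.3pt); \node[\w] at (\a,\b) {$\n$};}
\node[above left] at (4.5,1.7) {$\bar r$};
\node[right] at (4.5,.4) {$\bar s$};
\node at (1,2.4) {$C$};
\end{tikzpicture}
\caption{A thin pocket of sign $+1$, stretched vertically. The wall is $pq$.}
\label{fig:pocket}
\end{figure}

\begin{proof}
Take a frame far along the sequence; see Figure~\ref{fig:pocket}. Then $w$ is close to $(\omega,0)$, and $r$ and $s$ lie outside $C$, in the interiors of the segments $gw$ and $hw$. Moreover, $g$ and $h$ lie strictly on the same side of $W$. The edge of $C$ through $e$ crosses the segments $gr$ and $hs$ in points $r^*$ and $s^*$.

Choose rational points $\bar r,\bar s$ on this edge, just outside the segment $r^*s^*$ and next to $r^*$ and $s^*$, respectively. Choose rational points $p,q\in W$ close to $w$ and on opposite sides of it, with $p$ on the same side of the line $gw$ as $h$. The pocket is the hexagon $\bar r\,r\,q\,p\,s\,\bar s$, with mouth $\bar r\bar s$ and wall $pq$. It is the union of the triangle $r^*ws^*$ and the four slivers $\bar rr^*r$, $rwq$, $swp$, and $\bar ss^*s$, which we make as narrow as needed. This gives (a). Note that the chains $\bar r\,r\,q$ and $\bar s\,s\,p$ lead away from $C$ almost parallel to $L$.

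Both guards see the triangle $ghw$. The triangle $g\bar rr$ and the quadrilateral $gwps$ lie in the polygon, and the latter is convex because $p$ is close to $w$. So $g$ sees the slivers $\bar rr^*r$ and $swp$. Symmetrically, $h$ sees the other two. This gives (b).

The diagonal $rs$ cuts off the quadrilateral $rqps$ from the rest of the polygon. Hence a point that sees the wall lies in this quadrilateral or on a ray from a wall point through $rs$. Since $\omega>\rho,\sigma$, the supporting lines of these rays tend uniformly to $L$ along the sequence. The polygon stays within distance $1$ of $C$, so (c) follows.

For (d), assume $\tau=+1$; the other case is its mirror image. Let $\varphi(\tilde g)$ and $\psi(\tilde h)$ be the $y$-coordinates of the points where the lines $\tilde gr$ and $\tilde hs$ meet $W$. A sight line from $\tilde g$ to the wall meets $rs$, and $s$ is below the line $\tilde gr$. This line is almost horizontal, while the angle between $W$ and $L$ is bounded away from zero. So $\tilde g$ sees only wall points with $y\le\varphi(\tilde g)$. Likewise, $\tilde h$ sees only wall points with $y\ge\psi(\tilde h)$. Both values are close to $y(w)$, and $w$ is interior to the wall. Thus the wall is seen only if $\varphi(\tilde g)\ge\psi(\tilde h)$.

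The functions $\varphi,\psi$ depend smoothly on $(r,s,W)$, also at the limit of the sequence. At the limit, similar triangles give the derivatives
\[
D\varphi=-\frac{\omega-\rho}{\rho}\,y_1,\qquad D\psi=-\frac{\omega-\sigma}{\sigma-1}\,y_2 .
\]
So $F=\frac{\sigma-1}{\omega-\sigma}(\varphi-\psi)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $\lambda_1,\dots,\lambda_m$ be linear forms on $\R^n$ that are simultaneously nonnegative only at $0$. Let $F_1,\dots,F_m$ be smooth functions vanishing at $0$, with $DF_i(0)$ sufficiently close to $\lambda_i$. Then $0$ is an isolated solution of $F_1,\dots,F_m\ge0$.
\end{lemma}

\begin{proof}
By compactness, there is $c>0$ with $\min_i\lambda_i(v)\le-c\|v\|$ for all $v$. If $\|DF_i(0)-\lambda_i\|\le c/2$ for all $i$, then $\min_iF_i(v)\le-\frac c2\|v\|+o(\|v\|)$.
\end{proof}

\paragraph{Locks.}
A \emph{lock} for $(g,h)$ consists of three pockets from Lemma~\ref{lem:pocket}, with slopes $\mu_1<\mu_2<\mu_3$ and signs $+,-,+$. By (a), we can make them disjoint by choosing them in turn with smaller and smaller $\eta$. Their linear forms give the inequalities
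\begin{equation}\label{eq:lock}
y_2\ge\mu_1y_1,\qquad y_2\le\mu_2y_1,\qquad y_2\ge\mu_3y_1 .
\end{equation}
The first two imply $y_1\ge0$, and the last two imply $y_1\le0$. So the only solution is $y_1=y_2=0$.

\section{Complete Polygon}\label{sec:polygon}

We treat $k\ge3$ first, and give the monotone polygon for $k=2$ in Section~\ref{sub:monotone}.

\subsection{The Polygon}\label{sub:polygon}

\paragraph{Core and Guards.}
Let $C$ be a strictly convex $k$-gon with rational corners $c_1,\dots,c_k$. Choose disjoint closed discs $Z_i$ centered at $c_i$, of radius less than $1$, such that no line meets three of them. We call them \emph{zones}. Let $\ell_i$ be a rational line that cuts off from $C$ a small triangle at $c_i$, contained in the interior of $Z_i$.

Choose an irrational point $g_i$ with coordinates in $\Q(\sqrt d)$ in the interior of the chord $\ell_i\cap C$. Such points are dense on the chord, so we may assume that no line $L_{ij}=g_ig_j$ contains a corner of $C$. The line $L_{ij}$ differs from $\ell_i$ and hence is not rational. Let $S_{ij}$ be the strip of points within distance $\eta$ of $L_{ij}$. For small $\eta$ and all distinct $i,j,l$, we have
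\begin{equation}\label{eq:strips}
S_{ij}\cap Z_l=\emptyset\qquad\text{and}\qquad S_{ij}\cap S_{il}\subseteq Z_i .
\end{equation}

\paragraph{Locks.}
For $i<j$, the ray from $g_i$ through $g_j$ leaves $C$ in the interior of $Z_j$. Using Lemma~\ref{lem:frames}, attach there a lock for $(g_i,g_j)$ that lies in $Z_j$ and whose walls are visible only from $S_{ij}$. Different locks lie in different zones or along different lines through the same guard. So, if they are thin enough, they are disjoint and avoid the ends of all chords $\ell_i\cap C$.

Since $\ell_i$ and $\ell_j$ cross $L_{ij}$, the values $y_1$ and $y_2$ serve as coordinates on these two lines. Make the locks thin enough for Lemma~\ref{lem:isolated} to apply to~\eqref{eq:lock}. We obtain $\delta>0$ with the following property for all pairs.
\begin{quote}
$(*)$ If $\tilde g_i\in\ell_i$ and $\tilde g_j\in\ell_j$ are within distance $\delta$ of $g_i$ and $g_j$, and together see the three walls of their lock, then $\tilde g_i=g_i$ and $\tilde g_j=g_j$.
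\end{quote}
Decrease $\delta$ so that the $\delta$-disc around each $g_i$ lies in $Z_i$.

\paragraph{Triangular Pockets.}
For each $i$, attach $2k-1$ spikes for $g_i$ with this $\delta$, avoiding the ends of the chords. Finally, make each chord $\ell_i\cap C$ a guard segment whose tips are visible only from $Z_i$. This completes the polygon $P$.

\subsection{Proof of Theorem~\ref{thm:lower} for $k\ge3$}

\begin{proof}
Each $g_i$ sees the core, its spikes, and the pockets of its guard segment. The locks are seen by Lemma~\ref{lem:pocket}(b). So $g_1,\dots,g_k$ guard $P$.

Let $G$ be a guard set with $|G|\le2k-2$. Because of the spikes, $G$ has a point within distance $\delta$ of each $g_i$. Call $i$ \emph{lonely} if $Z_i$ contains exactly one point $\tilde g_i$ of $G$. This point is within distance $\delta$ of $g_i$. It must see both tips of the guard segment, so it lies on $\ell_i$.

Let $m$ be the number of lonely indices, and let $f$ be the number of guards outside all zones. Then $|G|\ge m+2(k-m)+f$, and therefore
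\[
m\ge2k-|G|\qquad\text{and}\qquad f\le m-2 .
\]
Fix a lonely $i$. By~\eqref{eq:strips}, the $m-1$ sets $S_{ij}\setminus Z_i$, for lonely $j\ne i$, are pairwise disjoint. Thus one of them contains none of the $f$ guards outside the zones. For this $j$, again by~\eqref{eq:strips}, the strip $S_{ij}$ contains no guards other than $\tilde g_i$ and $\tilde g_j$. These two must see the three walls of their lock, so $(*)$ gives $\tilde g_i=g_i$.

Hence $G$ contains $g_i$ for each of the $m\ge2k-|G|$ lonely indices $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} for $k=2$}\label{sub:monotone}

\begin{proof}
Let $\alpha\in(0,\frac12)$ be a rational multiple of $\sqrt d$. Put $C=[-2,2]\times[-1,1]$, $g=(-1,\alpha)$, and $h=(1,-\alpha)$. The line $L=gh$ is not rational, and it leaves $C$ through the two vertical edges. We first consider guards $\tilde g=(-1,\alpha+u)$ and $\tilde h=(1,-\alpha+v)$ with $u,v$ small.

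Using Lemmas~\ref{lem:frames} and~\ref{lem:pocket}, attach one thin pocket beyond $h$ and, exchanging the roles of the guards, one beyond $g$. Put both above $L$, with slopes $\mu_1,\mu_2<1$. Such slopes arise when $\rho$ is close to $\omega$. Up to positive factors, the two linear forms are $v-\mu_1u$ and $u-\mu_2v$. If both are nonnegative, then $u,v\ge0$.

Next, attach the rectangle $[-\frac12,\frac12]\times[1,2-\alpha^2]$. On its top edge, $\tilde g$ and $\tilde h$ see exactly the points with
\[
x\ge-\frac12+\frac{1-\alpha^2}{2(1-\alpha-u)}\qquad\text{and}\qquad x\le\frac12-\frac{1-\alpha^2}{2(1+\alpha-v)},
\]
respectively. For $u=v=0$, both bounds equal $\alpha/2$. So the shadow boundaries of $g$ and $h$ meet on the top edge, and $g,h$ see the whole rectangle. In general, the top edge is seen only if
\[
\frac2{1-\alpha^2}-\frac1{1-\alpha-u}-\frac1{1+\alpha-v}\ge0 .
\]
Both partial derivatives of the left side are negative at $(0,0)$. By Lemma~\ref{lem:isolated}, if the two thin pockets are thin enough, there is $\delta>0$ such that $u=v=0$ is the only solution with $|u|,|v|\le\delta$.

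It remains to confine the guards. Attach a small triangular pocket to the top edge of $C$ near $x=-\frac34$. Its right side is vertical, and its left side points at a rational point of the line $x=-1$ less than $\delta$ above $g$. Attach a similar pocket to the bottom edge, pointing less than $\delta$ below $g$. Both cones contain $g$ and miss the line $x=1$. Do the same for $h$ near $x=\frac34$, with left and right exchanged. Finally, make the chords on $x=-1$ and $x=1$ guard segments, with narrow cones.

The points $g,h$ guard the resulting polygon. A guard set with at most two points must have one on each line $x=\pm1$. The four small pockets then force $|u|,|v|\le\delta$, so the set is $\{g,h\}$.

Each pocket on a horizontal edge lies directly above or below its mouth. Each vertical edge carries one thin pocket, whose two chains are $x$-monotone. Hence every vertical line meets the polygon in a connected set.
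\end{proof}

\section{Rational Guards}\label{sec:rational}

From here through Section~\ref{sub:two}, the polygon $P$ may have holes. We show that any guard can be replaced by two rational guards, and that the last irrational guard can be replaced by one.

\begin{lemma}\label{lem:split}
For every $g\in P$, there are rational points $g^+,g^-\in P$ with $\vis(g)\subseteq\vis(g^+)\cup\vis(g^-)$.
\end{lemma}

\begin{proof}
Assume that $g$ is irrational, so it lies on at most one extension. Let $\delta>0$ be its distance to the nearest vertex. For small $\eps>0$, choose rational points $g^\pm$ within distance $\eps$ of $g$, as follows. If $g$ lies on an extension $\ell$, choose them on $\ell$, on opposite sides of $g$. Otherwise, choose them in two opposite open sectors formed by the lines through $g$ and the vertices. In both cases, the segments $gg^\pm$ lie in $P$ and contain no vertex. Moreover, every line through $g$ and a vertex, except $\ell$, strictly separates $g^+$ from $g^-$.

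Suppose that $p$ is seen by $g$ but by neither $g^+$ nor $g^-$. Then the triangle $T^+=gg^+p$ is nondegenerate, and its sides $gg^+$ and $gp$ lie in $P$. The set $T^+\setminus P$ is nonempty and relatively open in $T^+$. So the convex hull of its closure has an extreme point $v^+$ off the line $g^+p$.

The point $v^+$ lies on the boundary of $P$, as otherwise it would be interior to $T^+\setminus P$. In a small disc around $v^+$, the complement of $P$ is an open sector. This sector is connected, meets $T^+$, and avoids the boundary of $T^+$. Hence it lies in the interior of $T^+$. As $v^+$ is extreme, the sector is not a half-disc, so $v^+$ is a vertex of $P$. Define $T^-$ and $v^-$ in the same way.

Both $v^+$ and $v^-$ are within distance $\eps$ of the segment $gp$. So the rays from $g$ through them make angles at most $\arcsin(\eps/\delta)$ with the ray through $p$. There are finitely many vertices, so for small $\eps$, independently of $p$, the two rays coincide. Let $M$ be their line. We have $M\ne\ell$, because $T^+\cap\ell=gg^+$ contains no vertex. Thus $M$ is not an extension, $v^+=v^-$, and $M$ separates $g^+$ from $g^-$.

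If $p\notin M$, then one of the two triangles meets $M$ only in $g$, and so cannot contain $v^+$. If $p\in M$, then the triangles have disjoint interiors, and so cannot both contain the sector at $v^+$. Both cases are impossible.
\end{proof}

The next lemma uses a standard fact about oriented matroids~\cite[Section 3.5]{OM}. For a finite indexed family of vectors $m$ spanning $\R^3$, the signs of all $3\times3$ determinants determine which sign vectors $(\operatorname{sign}\langle p,m\rangle)_m$ occur for $p\in\R^3$.

\begin{lemma}\label{lem:signs}
Let $R\subset P$ be a finite set of rational points. There are finitely many rational polynomials in $(g,h)$, each affine in $g$ and affine in $h$, whose signs determine whether $R\cup\{g,h\}$ is a guard set. The same holds with $h$ omitted.
\end{lemma}

\begin{proof}
Write points as vectors $(x,y,1)$. Consider the family consisting of $(0,0,1)$ and all vectors $a\times v$, where $v$ is a vertex and $a$ is a vertex or a point of $R\cup\{g,h\}$. A determinant of three members is of the required type unless two of them involve the same variable guard. In that case we use
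\[
\det(g\times u,\,g\times v,\,m)=\det(g,u,v)\,\langle g,m\rangle
\]
or its analogue for $h$, and both factors are of the required type. Take all these polynomials. Their signs determine on which side of each extension the guards lie, and hence whether $g,h\in P$. They also determine which sign vectors occur for points $p$ of the plane.

Since visibility is closed, it suffices to test points $p$ on none of the lines of the family. The sign vector of $p$ determines whether $p\in P$. Such a point of $P$ is hidden from a guard $a$ exactly if the segment $ap$ properly crosses an edge $uv$. This means that the line $uv$ strictly separates $a$ from $p$, and that $\langle p,a\times u\rangle$ and $\langle p,a\times v\rangle$ have strictly opposite signs. All these signs are known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:split}, we can replace $k-1$ of the guards by a set $R$ of at most $2k-2$ rational points. Let $g$ be the remaining guard. By Lemma~\ref{lem:signs}, we may move $g$ to any point where finitely many rational affine functions have the same signs as at $g$. These points form a nonempty, relatively open subset of a rational affine subspace, so one of them is rational.
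\end{proof}

\section{Algebraic Degree}\label{sec:degree}

\subsection{Two Guards}\label{sub:two}

The key observation is that one of two guards can walk towards the other.

\begin{lemma}\label{lem:slide}
Let $\{g,h\}$ guard $P$, and let $\tilde g$ lie on the segment $gh$. If the segment $g\tilde g$ meets no extension, then $\{\tilde g,h\}$ guards $P$.
\end{lemma}

\begin{proof}
Suppose not. The set seen by neither $\tilde g$ nor $h$ is relatively open in $P$. So it contains an interior point $z$ of $P$ off the line $gh$, and $g$ sees $z$. Let $a$ be the last point of $g\tilde g$ such that all points of $ga$ see $z$. Then the segment $az$ touches the boundary of $P$. Since $a$ is on no extension, it does so in a single vertex $r$, and both edges at $r$ lie strictly on one side of the line $az$. This is the side of $h$, as otherwise the points just after $a$ would still see $z$.

For $b$ on the segment $ga$, follow the ray from $b$ through $r$ to the next boundary point $w_b$. The line $br$ never contains a second vertex, and it never contains $h$. So, as $b$ moves from $a$ to $g$, three things persist: the segment $bw_b$ lies in $P$, the point $w_b$ is interior to one fixed edge $E$, and the edges at $r$ lie on the side of $h$. In particular, the possibly degenerate triangle $\Delta=rw_gw_a$ lies in $P$, and $z$ is on its side $rw_a$.

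The points just beside the open segment $rw_g$, on the side of $h$, are hidden from $g$ by the edges at $r$. Hence $h$ sees them, and therefore sees the whole segment $rw_g$.

Choose affine coordinates with $w_g=(0,0)$, $r=(1,0)$, and $h=(0,1)$. Then $g=(\gamma,0)$ with $\gamma>1$. Both $g$ and $h$ see $w_g$, so the inner side of $E$ is a half-plane $Ax+By\ge0$ with $A>0$ and $B\ge0$. The point $z$ lies in this half-plane. Since $a$ satisfies $y\ge0$ and $x+y\ge1$, and $z$ lies beyond $r$ as seen from $a$, the point $z$ satisfies $y\le0$ and $x+y\le1$. It follows that $z$ also satisfies $x\ge0$. Thus the segment $hz$ meets the line $y=0$ at abscissa $x/(1-y)\in[0,1]$, that is, in $rw_g$. The guard $h$ sees this point, and the rest of the segment lies in $\Delta$. So $h$ sees $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By Theorem~\ref{thm:upper}, we may assume that one guard does not suffice. Move $g$ towards $h$ until it lies on an extension. By Lemma~\ref{lem:slide} and closedness of visibility, the pair remains a guard set, and in particular $g$ does not reach $h$. Then move $h$ towards the new $g$ in the same way. Both guards now lie on rational lines. Parametrize these lines over $\Q$ by $t$ and $u$, with the guards at $(t_0,u_0)$. If $t_0$ is rational, then the proof of Theorem~\ref{thm:upper} makes the other guard rational too. So let $t_0$ be irrational.

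The polynomials of Lemma~\ref{lem:signs}, for $R=\emptyset$, take the form $f=(At+B)u+A't+B'$ with rational coefficients. Call $f$ \emph{active} if it vanishes at $(t_0,u_0)$ but not identically. For active $f$, we have $At_0+B\ne0$, since otherwise all four coefficients would vanish. So near $(t_0,u_0)$, the zero set of $f$ is the graph of
\[
M_f(t)=-\frac{A't+B'}{At+B}.
\]
If two of these functions differ, then $t_0$ is a root of a nonzero rational polynomial of degree at most $2$, and $u_0=M_f(t_0)\in\Q(t_0)$. Otherwise, move slightly along the common graph, or freely if no polynomial is active, to a rational pair $(t,u)$. No sign changes, so we obtain two rational guards.
\end{proof}

\subsection{Three Guards}

We prove Theorem~\ref{thm:cubic} by locking one guard, which lies on no rational line, to two others. For $t\in K$, let $t',t''$ be its other two conjugates, and use the same notation for points. Call a pair \emph{admissible} if it is real when $K$ is totally real, and if it is complex conjugate otherwise. The triples $(t,t',t'')$ are dense among all triples consisting of a real number and an admissible pair.

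Take $C$, $Z_i$, and $\ell_i$ as in Section~\ref{sub:polygon}, with $k=3$. In the interior of the triangle cut off by $\ell_2$, choose a point $h$ whose coordinates, together with $1$, form a $\Q$-basis of $K$. Then every element of $K$ equals $X(h)$ for a unique rational affine function $X$. Moreover, $h,h',h''$ are affinely independent, so an affine function depends continuously on its values at these three points.

\begin{lemma}\label{lem:cubic}
For $\ell\in\{\ell_1,\ell_3\}$, there is an irrational point $g\in K^2$ in the interior of the chord $\ell\cap C$ such that $(g,h)$ has arbitrarily thin locks inside $Z_2$, all with the same three slopes.
\end{lemma}

\begin{proof}
Start with a provisional real point $g$ in the interior of the chord, such that $L=gh$ avoids $h'$, $h''$, and the corners of $C$. In the coordinates of Section~\ref{sub:thin}, the line $\ell$ has an equation $x=\kappa y$. Fix $x_0<\rho,\sigma<\omega$ with $\rho\ne\sigma$ and $(\omega,0)$ interior to $Z_2$, and let $\nu$ be the slope of this triple. For a real constant $a$, put
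\[
Y=\rho-x,\qquad X=-\frac{\omega-\rho}{\omega-\sigma}\,(\sigma-x)+ay .
\]
The zero sets of $Y$, $X$, and $X+Y$ cross $L$ at the abscissae $\rho$, $\sigma$, and $\omega$. We choose provisional conjugates $g',g''$ on the complexification of $\ell$, off $L$, such that
\begin{equation}\label{eq:cubic}
X(h)=-\nu\,Y(g),\qquad X(h')=-\frac{y(h')}{y(g')}\,Y(g'),\qquad X(h'')=-\frac{y(h'')}{y(g'')}\,Y(g'').
\end{equation}
The first equation is the definition of the slope. The second holds for $y(g')=\rho/\bigl(\kappa-X(h')/y(h')\bigr)$, and the third is solved in the same way. For all but at most two values of $a$, the denominators are nonzero, and the resulting pair is admissible.

By density, we can replace the provisional triple by a nearby true triple $(g,g',g'')$ with $g\in\ell\cap K^2$. This point $g$ is irrational, as $g'\notin L$. The coordinates $x,y$ change only slightly, and we keep $Y=\rho-x$. For every $\nu$ in a small interval, \eqref{eq:cubic} now defines a real affine function $X$ close to the old one. So $X$ and $X+Y$ vanish on $L$ at new abscissae $\sigma$ and $\omega$ that satisfy the same conditions as before. By the first equation, the new triple $(\rho,\sigma,\omega)$ has slope $\nu$. It remains to realize it with both signs.

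For small $\eps\ne0$, choose rational affine functions $N_\eps$ and $Y_\eps$ whose coefficients are within $\eps^2$ of those of $y-\eps(1+(\nu-1)x)$ and of $Y$. Then $N_\eps\to y$ and $N_\eps(h)/N_\eps(g)\to\nu$ as $\eps\to0$. Put $\lambda=Y_\eps(g)/N_\eps(g)\in K$, and let $X_\eps$ be the rational affine function with $X_\eps(h)=-\lambda N_\eps(h)$. This equation and its two conjugates converge to~\eqref{eq:cubic}, so $X_\eps\to X$. Define
\[
r=\{N_\eps=Y_\eps=0\},\qquad s=\{N_\eps=X_\eps=0\},\qquad W=\{X_\eps+Y_\eps=0\}.
\]
These are rational and have the required limits. The lines $gr$ and $hs$ are the zero sets of $Y_\eps-\lambda N_\eps$ and $X_\eps+\lambda N_\eps$. These two functions add up to $X_\eps+Y_\eps$, so the two lines meet on $W$. Finally,
\[
y(r)=\eps\bigl(1+(\nu-1)\rho\bigr)+o(\eps)=\eps\,\frac{(\omega-1)(\sigma-\rho)}{\omega-\sigma}+o(\eps).
\]
Thus $(r,s,W)$ is a frame, and the two signs of $\eps$ give both signs of frames. Any three values of $\nu$ in the interval give the locks.
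\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Take $g_1\in\ell_1$ and $g_3\in\ell_3$ from Lemma~\ref{lem:cubic}. Attach locks for $(g_1,h)$ and $(g_3,h)$ whose walls are invisible from $Z_3$ and $Z_1$, respectively. Let $g_1$ and $g_3$ vary on their lines, and let $h$ vary in the plane. The two systems~\eqref{eq:lock} force $g_1$ and $g_3$ to stay fixed, and force $h$ to stay on both lines $g_1h$ and $g_3h$. So together they have only the trivial solution. For thin enough locks, Lemma~\ref{lem:isolated} gives $\delta>0$ such that no other placement of this kind within distance $\delta$ sees all six walls with the respective pairs of guards.

Decrease $\delta$ so that the $\delta$-discs around the three guards lie in their zones. Attach four spikes for each of $g_1,h,g_3$, and make the chords on $\ell_1$ and $\ell_3$ guard segments whose tips are visible only from their zones. The points $g_1,h,g_3$ guard the resulting polygon. Any guard set with at most three points has one point within distance $\delta$ of each of them, and the points near $g_1$ and $g_3$ lie on $\ell_1$ and $\ell_3$. So it equals $\{g_1,h,g_3\}$. Each of these points is irrational and $K$ has prime degree, so its coordinates generate $K$.
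\end{proof}

\section{Conclusion}

Among polygons that can be guarded by $k$ points, the largest number of rational guards needed is exactly $2k-1$, with or without holes. Irrational coordinates are first needed with two guards~\cite{MM}, and coordinates of degree greater than two are first needed with three.

Our polygons for $k\ge3$ need not be monotone, since their locks and spikes point in many directions. We do not know whether monotone polygons can need $2k-1$ rational guards for every $k$. We also leave open the largest algebraic degree that three guards can require.

\begin{thebibliography}{99}
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. Irrational guards are sometimes needed. In \emph{SoCG 2017}, pages 3:1--3:15. arXiv:1701.05475.
\bibitem{AAM2} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\exists\R$-complete. \emph{J. ACM}, 69(1), 2022.
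\bibitem{Bel} P.~Belleville. \emph{Computing two-covers of simple polygons}. Master's thesis, McGill University, 1991.
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented Matroids}. Cambridge University Press, second edition, 1999.
\bibitem{BM} \'E.~Bonnet and T.~Miltzow. An approximation algorithm for the art gallery problem. In \emph{SoCG 2017}. arXiv:1607.05527.
\bibitem{Chvatal} V.~Chv\'atal. A combinatorial theorem in plane geometry. \emph{J. Combin. Theory Ser. B}, 18:39--41, 1975.
\bibitem{Elb} K.~Elbassioni. A deterministic bicriteria approximation algorithm for the art gallery problem. arXiv:2512.23297, 2025.
\bibitem{Fisk} S.~Fisk. A short proof of Chv\'atal's watchman theorem. \emph{J. Combin. Theory Ser. B}, 24:374, 1978.
\bibitem{LP} D.~T. Lee and F.~P. Preparata. An optimal algorithm for finding the kernel of a polygon. \emph{J. ACM}, 26(3):415--421, 1979.
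\bibitem{MM} L.~Meijer and T.~Miltzow. Sometimes two irrational guards are needed. \emph{Discrete Math. Theor. Comput. Sci.}, 28(2), 2026. arXiv:2212.01211.
\bibitem{Stade} J.~Stade. NP-membership for the boundary-boundary art-gallery problem. arXiv:2511.01562, 2025.
\end{thebibliography}

\end{document}
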